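# A short proof of the twisted character formula for toral supercuspidal representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a direct proof of Oi's twisted Adler–DeBacker–Spice formula that uses no untwisted character formula. The key fact is that the squared absolute value of the inducing character counts fixed points on a finite coadjoint orbit. The proof removes both of Oi's hypotheses on restricted roots and corrects the position of one sign.

## 1. Introduction

Adler–Spice [AS08, AS09] and DeBacker–Spice [DS18] computed the characters of toral supercuspidal representations. Spice [Sp18, Sp21] treated general tame supercuspidal representations, and Fintzen–Kaletha [FK26] recently explained the roots of unity that occur. Those character formulas are untwisted.

The twisted formula is due to Oi [Oi25, Theorems 1.2 and 7.3], who applies it to endoscopy in [Oi26]. His is the only proof I know. It extends the theory of good product expansions to twisted spaces and reruns the arguments of [AS09]. It imports index computations from [AS09, DS18], and it evaluates Weil characters by constructing maximal tori of finite symplectic groups case by case.

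The proof here has four steps.

1. One determinant gives the Weil character (§5).
2. A cocycle identity gives the inducing character on the twisted torus (§6).
3. These values already exhaust the $L^2$-norm of that character, so it vanishes elsewhere (Proposition 5).
4. Perturbing a spectral projector separates the head of an element from its tail (Proposition 6).

No result of [Oi25] is used, and no theorem about good product expansions. The background is listed in §3.

Oi's final formula assumes that there are no restricted roots of type 2 or 3, and that certain residue degrees $f_\alpha$ equal 1. We need neither assumption.

The last sentence of Oi's proof moves a sign outside the sum, asserting that it is the same in every term. We keep it inside, as in his Theorem 1.2. Whenever the sign is constant, our formula is his Theorem 7.3. Section 9 shows that the formula with the sign outside can fail.

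Some ideas are borrowed. Averaging over congruence subgroups is the method of [CMS95, AS09]. Defining subgroups by eigenvalues follows [Sp18, Sp21]. Proposition 5 is modelled on Howe's formula for the absolute value of the Weil character [Ho73].

## 2. Statement

### The representation

Let $F$ be a $p$-adic field with absolute Galois group $\Gamma$ and absolute value $|\cdot|=q^{-\operatorname{val}}$. Let $\psi$ be a character of $F$ that is trivial on $\mathfrak p$ but not on $\mathcal O$. Italic letters denote $F$-points of the corresponding bold groups.

Let $\mathbf G$ be a tamely ramified quasi-split connected reductive group with absolute Weyl group $W$. Let $\theta$ be an automorphism of order $l$ preserving an $F$-pinning, and put $\tilde G=G\theta$. As in [Oi25], assume
$$p\nmid 2\,l\,\#W.$$
Write ${}^g\gamma=g\gamma g^{-1}$, and let $\mathbf G_\gamma$ be the connected centralizer of $\gamma$.

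Let $\mathbf S$ be a tame elliptic maximal torus. Let $\underline\eta\in\tilde G$ be a topologically semisimple element normalizing $\mathbf S$ and a Borel subgroup containing it. Put $\tilde S=S\underline\eta$. We also write $\theta$ for the action of $\underline\eta$ on $\mathbf S$, and put $\mathbf S^\natural=(\mathbf S^\theta)^\circ$.

Subscripts denote Moy–Prasad filtrations at the point $x$ attached to $\mathbf S$. Put $P=G_{0+}$, and write $\mathfrak g=\mathfrak s\oplus\mathfrak q$, where $\mathfrak q$ is the sum of the root spaces. For a subspace $\mathfrak n$, put $\mathfrak n_{a:b}=\mathfrak n_a/\mathfrak n_b$ and $\mathfrak n[a]=\mathfrak n_{a:a+}$. Let $\lg:G_a/G_{2a}\to\mathfrak g_{a:2a}$ be the Moy–Prasad isomorphism.

Let $\vartheta$ be a $\theta$-invariant generic character of $S$ of depth $r=2s>0$. It extends to a character $\hat\vartheta$ of $SG_{s+}$ that equals $\psi\langle X,\lg(\cdot)\rangle$ on $G_{s+}$, for some $X\in\mathfrak s^*_{-r}$. By averaging, we take $X$ to be fixed by $\tilde S$. Genericity gives the following [Yu01, §8].

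- **(G1)** $\operatorname{val}\langle X,d\alpha^\vee(1)\rangle=-r$ for every root $\alpha$.
- **(G2)** An element of $G$ carrying one point of $X+\mathfrak s^*_{(-r)+}$ to another lies in $S$.

The pairing $\psi\langle X,[\cdot,\cdot]\rangle$ makes $V=\mathfrak q[s]$ a symplectic $\mathbb F_p$-space. Let $\omega$ be its Weil representation. The toral supercuspidal representation is $\pi=\operatorname{c-Ind}_{SG_s}^G\rho$. The representation $\rho$ is irreducible on $G_s$, is the scalar $\hat\vartheta$ on $S_{0+}G_{s+}$, and equals $\vartheta\otimes\omega$ on $S$.

Let $\Xi$ be the set of roots occurring in $V$, and let $\ddot\Xi$ be its set of $\Gamma\times\{\pm1\}$-orbits. Then $V=\bigoplus V_{\ddot\alpha}$ and $\omega=\bigotimes\omega_{\ddot\alpha}$. Let $m_\alpha$ be the length of the $\theta$-orbit of $\ddot\alpha$.

We use Oi's normalization of the twist. Choose unitary intertwiners from $\omega_{\ddot\alpha}$ to $\omega_{\theta\ddot\alpha}$ that implement $\underline\eta$ and whose composite around each $\theta$-orbit is $\omega_{\ddot\alpha}(\underline\eta^{m_\alpha})$. Let $I$ be their tensor product, and put $\tilde\rho(k\underline\eta)=\rho(k)I$.

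Induction gives twisted representations $\tilde\sigma$ of $\tilde SP$ and $\tilde\pi$ of $\tilde G$, extending $\sigma=\operatorname{Ind}_{SG_s}^{SP}\rho$ and $\pi$. Let $\chi$ be the character of $\tilde\sigma$, extended by zero to $\tilde G$. The normalized twisted character is
$$\Phi_{\tilde\pi}(\delta)=|\det(1-\delta\mid\mathfrak g/\mathfrak g^\delta)|^{1/2}\,\Theta_{\tilde\pi}(\delta).$$
Since $p\nmid l$, the first factor is the usual $\Delta_{\rm IV}$.

### The roots of unity

A restricted root is the restriction of a root to $\mathbf S^\natural$. For a root or restricted root $\alpha$, let $F_\alpha$ and $F_{\pm\alpha}$ be the fields of definition of $\alpha$ and $\{\pm\alpha\}$. Let $k_\alpha$ be the residue field of $F_\alpha$. Call $\alpha$ *asymmetric*, *unramified* or *ramified* according as $F_\alpha/F_{\pm\alpha}$ is trivial, unramified quadratic or ramified quadratic. In the last two cases $\alpha$ is *symmetric*.

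For unramified $\alpha$, let $k_\alpha^1$ be the norm-one subgroup. Write $\operatorname{sgn}$ for the quadratic character of a cyclic group of even order. For $z\in S$, put
$$\epsilon_\alpha(z)=\begin{cases}\operatorname{sgn}_{k_\alpha^\times}\alpha(z)&\alpha\text{ asymmetric},\\ \operatorname{sgn}_{k_\alpha^1}\alpha(z)&\alpha\text{ unramified},\end{cases}\qquad \tilde\epsilon_\Xi=\prod_{\substack{\ddot\alpha\in\ddot\Xi\\ \alpha|_{\mathbf S^\natural}\text{ not ramified}}}\epsilon_\alpha .$$

Let $t\in\tilde S$. Define $\nu(t)$ to be the number of $\Gamma$-orbits of unramified restricted roots occurring in $V^t$.

We have $t=t_0t_+$, where $t_+\in S^\natural_{0+}$ and $t_0$ acts on $\mathbf G$ with finite order prime to $p$. Indeed, $S/Z_GS_{0+}$ has order prime to $p$. Taking $\theta$-norms shows that a prime-to-$p$ power of $t$ lies in $Z_GS^\natural_{0+}$, and we can extract a root in the pro-$p$ group $S^\natural_{0+}$.

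Put $\mathbf L=\mathbf G_{t_0}$. For $0<d\le\infty$, let $\mathbf L^d\subset\mathbf L$ be generated by $\mathbf S^\natural$ and the root groups with $\operatorname{val}(\beta(t_+)-1)\ge d$. Its Lie algebra is the sum of the eigenspaces of $t$ with $\operatorname{val}(\lambda-1)\ge d$. In particular $\mathbf L^\infty=\mathbf G_t$. Put
$$B=L^r_{0+}\prod_{0<d<r}L^d_{(r-d)/2},\qquad \tilde{\mathfrak G}(t)=\sum_{g\in B/S^\natural_{0+}L_s}\hat\vartheta(t^{-1}g^{-1}tg),\qquad \mathfrak G(t)=\frac{\tilde{\mathfrak G}(t)}{|\tilde{\mathfrak G}(t)|}.$$
Section 6 shows that the sum is well defined and nonzero. In Oi's notation, $B=[\![t_+;x,r]\!]^{(s)}_{G_{t_0}}$, $\mathfrak G(t)=\mathfrak G_{\mathbf G_{t_0}}(\vartheta,t_+)$ and $\nu(t)=|\ddot\Xi_{t_0,\rm ur}|$.

### The formula

Let $\delta\in\tilde G$ be elliptic regular semisimple, with a decomposition $\delta=\eta u=u\eta$ satisfying:

- **(H)** $\eta\in\tilde G$ is semisimple, every eigenvalue $\lambda\ne1$ of $\operatorname{Ad}\eta$ has $\operatorname{val}(\lambda-1)<r$, and $u\in(G_\eta)_{y,r}$ for some point $y$.

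A normal $r$-approximation satisfies (H), with $\eta=\delta_{<r}=\prod_{i<r}\delta_i$ and $u=\delta_{\ge r}$. Indeed, on a common eigenspace of the $\delta_i$, goodness says that $\operatorname{val}(\lambda-1)$ is the least $i$ for which $\delta_i$ acts nontrivially. This also shows that $\mathbf G_\eta$ is the connected centralizer of the $\delta_i$.

Let $\log u$ be a logarithm compatible with the filtrations. This means a regular semisimple $Y\in\operatorname{Lie}G_\eta$ such that:

- the Weyl discriminants satisfy $|D_{G_\eta}(Y)|=|D_{G_\eta}(u)|$;
- at each point of the building of $G_\eta$, $u$ has depth at least $r$ exactly when $Y$ does, and then they correspond under the depth-$r$ Moy–Prasad isomorphism.

Put $\log{}^gu={}^gY$. For $p\gg0$ the usual logarithm qualifies. The logarithm enters only in Lemma 7, after which we comment on mock logarithms.

For $H=G_t$ with $t\in\tilde S$, let $\hat\mu^H_X$ be the Fourier transform of the orbital integral of $X$. We use Waldspurger's measure, which gives $H_{0+}S^\natural/S^\natural$ the mass $(\#\mathfrak q^t[0])^{-1/2}$. Put
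$$\hat\iota^H_X(Y)=|D_H(X)|^{1/2}\,|D_H(Y)|^{1/2}\,\hat\mu^H_X(Y).$$

**Theorem.** *Write ${}^g\eta=z_g\underline\eta$ whenever ${}^g\eta\in\tilde S$. Then*
$$\Phi_{\tilde\pi}(\delta)=C_{\underline\eta}\sum_{\substack{g\in S\backslash G/G_\eta\\ {}^g\eta\in\tilde S}}(-1)^{\nu({}^g\eta)}\,\tilde\epsilon_\Xi(z_g)\,\vartheta(z_g)\,\mathfrak G({}^g\eta)\;\hat\iota_X^{\,G_{{}^g\eta}}(\log{}^gu).$$
*The sign $C_{\underline\eta}$ is independent of $\delta$ and is given by (3). Under Oi's hypotheses it is his constant.*

## 3. Background

**(A) Filtrations** [Ad98, §1; Yu01, §§1–2]. We have $[G_a,G_b]\subset G_{a+b}$. The map $\lg$ is $\tilde SP$-equivariant. On graded pieces it turns commutators into brackets, and $\operatorname{Ad}k-1$ into $\operatorname{ad}\lg k$. Filtrations of positive depth are compatible with tame base change. Over a splitting field, $G_a$ is generated by $S_a$ and the root elements $\exp Y$ of depth at least $a$, and $\lg\exp Y=Y$.

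**(B) Centralizers** [KS99, §§1.1, 1.3; KP23, §§12.7–12.9]. The roots with a given restriction form one $\theta$-orbit. The group $\mathbf L$ is reductive with maximal torus $\mathbf S^\natural$. Each of its coroots is once or twice the sum of a $\theta$-orbit of coroots.

The filtrations of $\mathbf L$ at $x$ are induced from those of $\mathbf G$. Hence so are those of its full-rank subgroups $\mathbf L^d$, and (A) holds in these groups with the same $\lg$. This descent requires $(S_a)^\theta=S_a^\natural$ for $a>0$. That equality holds because a fixed element is the $\theta$-norm of its $l$-th root.

**(C) Norms.** For each point $y$ of the building, each algebraic representation over $\bar F$ has a norm with $\|k-1\|\le q^{-a}$ on $G_{y,a}$ for $a>0$, and $\|Y\|\le q^{-a}$ on $\mathfrak g_{y,a}$. For $y=x$, the weight spaces of $\mathbf S$ can be taken orthogonal. (Rescale the weight spaces of an admissible lattice according to $y$.) The same applies to $\mathbf G_\eta$.

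**(D) Harish-Chandra's integral formulas** [LH17, I, Théorème 6.2.1; HC99; AD04, Appendix A]. Let $\mathcal K$ be a compact open subgroup of $G$, respectively $H$, with total mass 1. At regular semisimple elements,
$$\Theta_{\tilde\pi}(\delta)=\sum_{g\in SP\backslash G}\int_{\mathcal K}\chi({}^{gk}\delta)\,dk,\qquad \hat\mu_X^H(Y)=\int_{H/S^\natural}\int_{\mathcal K}\psi\langle khX,Y\rangle\,dk\,dh .$$
The outer integrands have compact support.

**(E) The Weil character** [Gé77, Theorem 4.9.1; Th08]. If $g\in\operatorname{Sp}(V)$ is semisimple and $V'=(1-g)V$, then
$$\operatorname{tr}\omega(g)=(\#V^g)^{1/2}\,\operatorname{sgn}_{\mathbb F_p^\times}\!\big((-1)^{\dim V'/2}\det(1-g\mid V')\big).$$

Call $u\in G$ *small* if, in every algebraic representation, all eigenvalues of $u-1$ have valuation at least $r$. Define small $Y\in\mathfrak g$ in the same way, using the eigenvalues of $Y$. By (C) for $\mathbf G_\eta$, our $u$ and $\log u$ are small, and so are their conjugates.

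**Lemma 1.** *A small element of $SG_r$ lies in $G_r$. For $a\le r$, a small element of $\mathfrak s+\mathfrak g_a$ lies in $\mathfrak g_a$.*

*Proof.* Let $Y=Y_0+Y_1$ with $Y_0\in\mathfrak s\smallsetminus\mathfrak s_a$ and $Y_1\in\mathfrak g_a$. In some representation $\|Y_0\|>q^{-a}\ge\|Y_1\|$. Since $Y_0$ is diagonal in an orthogonal basis, $\|Y^n\|=\|Y_0\|^n$ for all $n$. So the spectral radius of $Y$ exceeds $q^{-r}$. For $zk\in SG_r$, argue in the same way with $zk-1=(z-1)+z(k-1)$. ∎

## 4. Linear coordinates on the orbit

Write $Z\cdot X=\operatorname{ad}^*(Z)X$. By (G1), $Z\mapsto Z\cdot X$ maps $\mathfrak q_a$ isomorphically onto $\mathfrak q^*_{a-r}$ for every $a$. Define
$$\kappa:P\to\mathfrak q_{0+},\qquad \kappa(g)\cdot X=(gX)|_{\mathfrak q}.$$
This map is $\tilde S$-equivariant.

Fix $t\in\tilde S$. On each weight space of $\mathbf S^\natural$, it acts as a scalar times an isometry of order prime to $p$. It therefore has an orthogonal eigenbasis over $\bar F$.

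Let $\mathfrak n^d\subset\mathfrak q$ be the sum of the eigenspaces with $\operatorname{val}(\lambda-1)=d$. The decomposition $\mathfrak q=\bigoplus_{0\le d\le\infty}\mathfrak n^d$ respects the filtration. Since $X$ is $t$-invariant,
$$\psi\langle X,[\cdot,\cdot]\rangle\text{ pairs }\mathfrak n^d[a]\text{ perfectly with }\mathfrak n^d[r-a],\qquad (1-t^{-1})\,\mathfrak n^d_a=\mathfrak n^d_{a+d}.\tag{1}$$

**Lemma 2.**

(a) *Let $\mathbf A$ be $\mathbf G$ or some $\mathbf L^d$. For $0<a\le\infty$, the map $\kappa$ induces a bijection*
$$A_{0+}/(S\cap A)_{0+}A_a\longrightarrow(\mathfrak a\cap\mathfrak q)_{0+:a}.$$

(b) *Every $\xi\in X+\mathfrak g^*_{(-r)+}$ is $P$-conjugate into $X+\mathfrak s^*_{(-r)+}$.*

*Proof.* Let $k\in G_b$ with $b>0$, and let $Z$ be the $\mathfrak q$-component of $\lg k$. By (A),
$$k\xi\equiv\xi+Z\cdot X\pmod{\mathfrak g^*_{(b-r)+}}\qquad\text{for }\xi\in X+\mathfrak g^*_{(-r)+}.\tag{2}$$
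Successively cancelling the leading term of $\xi|_{\mathfrak q}$ proves (b), as in [Yu01, §8].

For $\mathbf A=\mathbf L^d$, the sum of the $t$-eigenspaces outside $\mathfrak a$ is $\mathbf A$-stable and is killed by $X$. Thus $\kappa(A_{0+})\subset\mathfrak a$.

By (2), $\kappa(gk)\equiv\kappa(g)+Z$ modulo $\mathfrak q_{b+}$. Hence the map in (a) is well defined. An element $k\in A_{0+}$ outside $(S\cap A)_{0+}A_a$ can be adjusted by $(S\cap A)_{0+}$ to have a nonzero leading term in $\mathfrak q[b]$, for some $b<a$. Hence the map is injective.

For finite $a$, both sides have the same cardinality. The case $a=\infty$ follows by passing to the limit. ∎

For $\mathbf A=\mathbf G$ this argument uses only (G1). So it applies with any $X'\in X+\mathfrak s^*_{(-r)+}$ in place of $X$.

Taking $a=s$ shows that the stabilizer of $\hat\vartheta|_{G_{s+}}$ in $P$ is $S_{0+}G_s$. By Clifford theory, $\sigma|_P$ is irreducible. Also, $G_r$ acts in $\sigma$ by the scalar $\hat\vartheta$.

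## 5. The Weil factor

Fix $\alpha\in\Xi$, and put $m=m_\alpha$, $\beta=\alpha|_{\mathbf S^\natural}$ and $\Bbbk=k_\beta$. The roots in $\ddot\alpha$ that restrict to $\beta$ form a single $\theta^m$-orbit $R$. Put
$$U=\Big(\bigoplus_{\alpha'\in R}\mathfrak g_{\alpha'}\Big)(F_\beta)[s],\qquad n=\dim_\Bbbk U .$$
Define
$$C_{\underline\eta}=\prod_{\ddot\alpha\in\ddot\Xi/\theta}c_\alpha,\qquad c_\alpha=\begin{cases}\operatorname{sgn}_{\Bbbk^\times}\det(\underline\eta^m\mid U)&\beta\text{ asymmetric},\\ (-1)^n\operatorname{sgn}_{\Bbbk^1}\det(\underline\eta^m\mid U)&\beta\text{ unramified},\\ \operatorname{sgn}_{\Bbbk^\times}\big(2(-1)^{n/2}\big)&\beta\text{ ramified}.\end{cases}\tag{3}$$

**Proposition 3.** *For $t=z\underline\eta\in\tilde S$,*
$$\operatorname{tr}\tilde\rho(t)=C_{\underline\eta}\,(-1)^{\nu(t)}\,\tilde\epsilon_\Xi(z)\,\vartheta(z)\,(\#V^t)^{1/2}.$$

*Proof.* The trace of an operator that cyclically permutes tensor factors is the trace of the composite around the cycle, as one sees in a basis. So, as in [Oi25], the normalization of $I$ gives
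$$\operatorname{tr}\tilde\rho(t)=\vartheta(z)\prod_{\ddot\alpha\in\ddot\Xi/\theta}\operatorname{tr}\omega_{\ddot\alpha}(t^{m_\alpha}).$$
Similarly, $V^t$ is isomorphic to the sum, over $\ddot\Xi/\theta$, of the fixed spaces of $t^{m_\alpha}$ in $V_{\ddot\alpha}$.

Fix $\alpha$ and put $g=t^m$. Summing Galois conjugates embeds $U$ in $V_{\ddot\alpha}$. If $\beta$ is asymmetric, then $V_{\ddot\alpha}=U\oplus U^*$. If $\tau\beta=-\beta$ with $\tau\in\Gamma$, then $V_{\ddot\alpha}=U$. Its symplectic form is then $\operatorname{tr}_{\Bbbk/\mathbb F_p}h$, where $h(Y,Y')$ is a fixed multiple of the reduction of $\langle X,[Y,\tau Y']\rangle$. The form $h$ is skew-hermitian for unramified $\beta$ and alternating for ramified $\beta$.

The space $U\otimes_\Bbbk\bar\Bbbk$ is a sum of $n$ lines, indexed by the inertia orbits in $R$, and $g$ permutes them cyclically. So $g$ has characteristic polynomial $T^n-\lambda$, with $n\mid l$. In particular $g$ is semisimple and $\dim U^g\le1$.

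Put $U'=(1-g)U$, $n'=\dim U'$ and $w=\det(1-g\mid U')$. All determinants are over $\Bbbk$. Then
$$\det(1-g^{-1}\mid U')=(-1)^{n'}w/\det g.$$
We read off the sign in (E).

- *Asymmetric $\beta$.* The sign is $\operatorname{sgn}_{\Bbbk^\times}(w^2/\det g)=\operatorname{sgn}_{\Bbbk^\times}\det g$.
- *Unramified $\beta$.* Let $\#\Bbbk=q_0^2$. The last display equals $\bar w$, so $\operatorname{sgn}_{\Bbbk^\times}w=\operatorname{sgn}_{\Bbbk^1}(w/\bar w)=(-1)^{n'(q_0+1)/2}\operatorname{sgn}_{\Bbbk^1}\det g$. The other factor in (E) is $(-1)^{n'(q_0-1)/2}$. The sign is $(-1)^{n-\dim U^g}\operatorname{sgn}_{\Bbbk^1}\det g$.
- *Ramified $\beta$.* Here $n$ is even and $\det g=1$. So $\lambda=-1$, $w=2$, and the sign is $c_\alpha$.

The factors $(-1)^{\dim U^g}$ in the second case multiply to $(-1)^{\nu(t)}$.

Since $g=z\,\theta(z)\cdots\theta^{m-1}(z)\,\underline\eta^m$, it remains to check that $\operatorname{sgn}\det(z\mid U)=\epsilon_\alpha(z)$ in the first two cases. Let $y$ be the norm of $\alpha(z)$ from $k_\alpha$ to $\Bbbk$. If $\alpha$ is asymmetric and $\beta$ is unramified, then $\det(z\mid U)=y/\bar y$. Otherwise $U\cong k_\alpha$, the root $\alpha$ has the same type as $\beta$, and the determinant is $y$. The maps $k_\alpha^\times\to\Bbbk^\times$, $k_\alpha^1\to\Bbbk^1$ and $\Bbbk^\times\to\Bbbk^1$ occurring here are surjective, so they preserve $\operatorname{sgn}$. ∎

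To compare (3) with Oi's constant, assume his condition $k_\alpha=\Bbbk$. He leaves the ramified factors unevaluated. In the other cases there are two possibilities.

- If $n=1$, the determinant in (3) is his $\underline\eta_\alpha$.
- If $n=2$, then $g=\underline\eta^m$ swaps two isotropic lines. Let $v$ span one of them and put $y=h(v,gv)$, which is his $\underline\eta_{-\alpha}C$. Invariance of $h$ gives $\det g=\bar y/y$, so $c_\alpha=\operatorname{sgn}_{\Bbbk^\times}y$.

These are his values.

## 6. The inducing character on $\tilde S$

**Proposition 4.** *For $t\in\tilde S$,*
$$\chi(t)=\operatorname{tr}\tilde\rho(t)\;\tilde{\mathfrak G}(t),\qquad \#V^t\cdot|\tilde{\mathfrak G}(t)|^2=\#(\mathfrak q_{0+:r})^t .$$

*Proof.* Put $\mathfrak m=\mathfrak l\cap\mathfrak q=\bigoplus_{d>0}\mathfrak n^d$, so that $V^t=\mathfrak m[s]$. For $g\in L_{0+}$, define
$$c(g)=t^{-1}g^{-1}tg,\qquad \phi(g)=\begin{cases}\hat\vartheta(c(g))&\text{if }c(g)\in S^\natural_{0+}L_{s+},\\0&\text{otherwise.}\end{cases}$$

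**Step 1: reduction to $L$.** By Frobenius' formula, $\chi(t)$ is the sum of $\operatorname{tr}\tilde\rho(g^{-1}tg)$ over the $t$-fixed points of $P/S_{0+}G_s$. By Lemma 2, these points lie in $L_{0+}/S^\natural_{0+}L_s$. At such a point $c(g)\in S^\natural_{0+}L_s$.

The operators $\rho(L_s)$ commute with $\tilde\rho(t)=\vartheta(t_+)\tilde\rho(t_0)$. Suppose $c(g)$ has nonzero image in $\mathfrak m[s]$. By (1), one of these operators conjugates $\tilde\rho(tc(g))$ to a nontrivial scalar multiple of itself, so the trace vanishes.

The summand is therefore always $\operatorname{tr}\tilde\rho(t)\,\phi(g)$. Since $\operatorname{tr}\tilde\rho(t)\neq0$, the function $\phi$ is right $S^\natural_{0+}L_s$-invariant. With total mass 1 on $L_{0+}$,
$$\chi(t)=\operatorname{tr}\tilde\rho(t)\cdot\#\mathfrak m_{0+:s}\int_{L_{0+}}\phi.\tag{4}$$

**Step 2: the cocycle.** We have $c(kg)=c(g)\,g^{-1}c(k)g$. Hence
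$$\phi(kg)=\phi(g)\,\psi\langle gX,\lg c(k)\rangle\qquad\text{whenever }c(k)\in L_{s+}.\tag{5}$$
Let $A=L^d$ and $a>0$. Then
$$c(k)\in A_{a+d},\qquad \lg c(k)\equiv(1-t^{-1})\lg k\pmod{\mathfrak a_{2a+d}}\qquad(k\in A_a).\tag{6}$$
Indeed, over a splitting field, $c$ is trivial on $\mathbf S^\natural$ and $c(\exp Y)=\exp((1-t^{-1})Y)$ on root groups. The cocycle identity then shows that $c$ maps $A_a$ into $A_{a+d}$ and is a homomorphism modulo $A_{2a+d}$. This proves (6).

It follows that $c(B)\subset L_{s+}$, so $\tilde{\mathfrak G}(t)=\#\mathfrak m_{0+:s}\int_B\phi$. It also follows that $\phi=1$ on $L^r_{0+}$.

**Step 3: removing one layer.** Let $d_1<\dots<d_j$ be the $d\in(0,r)$ with $\mathfrak n^d\ne0$, and put $d_{j+1}=r$. Fix $d=d_i$ with $i\le j$, and put
$$A=L^{d_i},\qquad A'=L^{d_{i+1}},\qquad\mathfrak n=\mathfrak n^d,\qquad b=(r-d)/2 .$$
Thus $\mathfrak a=\mathfrak a'\oplus\mathfrak n$. Note that $b+d>s$ and $2b+d=r$. Give $A_{0+}$ and $A'_{0+}$ total mass 1.

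For $k\in A_{b+}$ and $g\in A_{0+}$, (5) and (6) give
$$\phi(kg)=\phi(g)\,\psi\langle gX,(1-t^{-1})\lg k\rangle.\tag{7}$$
The last factor is a character of $k$. By (1), it is nontrivial unless the $\mathfrak n$-component of $\kappa(g)$ lies in $\mathfrak n_b$. By Lemma 2, that condition means $g\in A_bA'_{0+}$. Averaging over $k$ gives
$$\int_{A_{0+}}\phi=\int_{A_bA'_{0+}}\phi.\tag{8}$$

Let $N=\{k\in A_b:\lg k\in\mathfrak n_b+\mathfrak a_{2b}\}$. This is a group, and $NA'_b=A_b$. For $k\in N$, (6) gives $\lg c(k)\in\mathfrak n+\mathfrak a_r$. For $g\in A'_{0+}$, the functional $gX-X$ kills $\mathfrak n$ and lies in $\mathfrak g^*_{(-r)+}$. So (5) gives $\phi(kg)=\phi(k)\phi(g)$.

Consequently, for every subgroup $Q$ with $A'_b\subset Q\subset A'_{0+}$,
$$\int_{A_bQ}\phi=\gamma_d\int_Q\phi,\qquad\text{where }\gamma_d=\frac{\text{mean of }\phi\text{ on }N}{\#\mathfrak n_{0+:b}}.\tag{9}$$
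The denominator is the index of $A_bA'_{0+}$ in $A_{0+}$.

For $k,g\in N$, equations (2), (5) and (6) give
$$\phi(kg)=\phi(k)\phi(g)\,\psi\big\langle(\lg g)\cdot X,\ (1-t^{-1})\lg k\big\rangle .$$
Also $\phi=1$ on $A_{b+}$, by (7) and the $t$-invariance of $X$. Thus $\phi|_N$ descends to a quadratic character of $\mathfrak n[b]$, and it is nondegenerate by (1). Its mean has absolute value $(\#\mathfrak n[b])^{-1/2}$. By (1) again, $\#\mathfrak n[a]=\#\mathfrak n[2b-a]$. Therefore
$$|\gamma_d|^{-2}=(\#\mathfrak n_{0+:b})^2\,\#\mathfrak n[b]=\#\mathfrak n_{0+:r-d}.$$

**Step 4: conclusion.** Iterating (8) and (9) gives
$$\int_{L_{0+}}\phi=\prod_i\gamma_{d_i}=\int_B\phi .$$
With (4), this proves the first assertion. By (1), $\#\mathfrak m[s]\,(\#\mathfrak m_{0+:s})^2=\#\mathfrak m_{0+:r}$. Hence
$$\#V^t\cdot|\tilde{\mathfrak G}(t)|^2=\prod_{0<d<r}\#\mathfrak n^d_{r-d:r}\ \prod_{d\ge r}\#\mathfrak n^d_{0+:r}=\#(\mathfrak q_{0+:r})^t,\tag{10}$$
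where the last equality follows from the second half of (1). ∎

## 7. The support of the inducing character

The coset $\tilde SP$ acts on the finite set $\Omega=P/S_{0+}G_r$, with $P$ acting by translation and $\tilde S$ by conjugation. The stabilizer of the base point is $\tilde SG_r$.

**Proposition 5.** *Let $t=z\underline\eta\in\tilde S$. For every $\gamma\in tP$,*
$$|\chi(\gamma)/\vartheta(z)|^2=\#\Omega^\gamma.$$
*In particular, $\chi$ vanishes outside the $P$-conjugates of $\tilde SG_r$.*

*Proof.* Suppose $\gamma$ has a fixed point. After conjugating by $P$, we have $\gamma\in t'G_r$ with $t'\in tS_{0+}$. Neither side changes if we replace $\gamma$ by $t'$. Lemma 2 identifies $\Omega$ equivariantly with $\mathfrak q_{0+:r}$, so Propositions 3 and 4 give the equality.

Thus the left side is at least the right side throughout $tP$. Both sides have mean 1 on $tP$. For the left side this is Schur orthogonality, since $\sigma|_P$ is irreducible and $\tilde\sigma(t)/\vartheta(z)$ is unitary. For the right side, $P$ is transitive on $\Omega$, so each point is fixed by a proportion $1/\#\Omega$ of $tP$. Both sides are locally constant, so they agree everywhere. ∎

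**Proposition 6.** *If $\delta=\eta u$ satisfies (H) and $\chi(\delta)\ne0$, then $u\in G_r$ and $\eta$ is $P$-conjugate into $\tilde S$.*

*Proof.* By Proposition 5 we may assume $\delta\in tG_r$ with $t\in\tilde S$. Let $T=t-1$ and $T'=\delta-1$ act on $\mathfrak g^*\otimes\bar F$, with the Moy–Prasad norm at $x$. Then $\|T'-T\|\le q^{-r}$.

Let $e$ and $e'$ be the spectral projectors of $T$ and $T'$ for the eigenvalues of absolute value at most $q^{-r}$. They are defined over $F$, and $eX=X$. By (H) and the smallness of $u$, the image of $e'$ is the fixed space of $\eta$.

We compare $e$ and $e'$ by Shnirelman's form of Cauchy's integral. Choose $y\in\bar F$ with $|y|>q^{-r}$ such that neither operator has an eigenvalue with absolute value in $(q^{-r},|y|]$. As $n\to\infty$ through integers prime to $p$,
$$\frac1n\sum_{\zeta^n=1}(1-\zeta T/y)^{-1}=\big(1-(T/y)^n\big)^{-1}\longrightarrow e,$$
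and likewise for $T'$ and $e'$. Since $T$ has an orthogonal eigenbasis, each $(1-\zeta T/y)^{-1}$ has norm at most 1. By the geometric series, replacing $T$ by $T'$ changes it by at most $q^{-r}/|y|<1$. Therefore
$$\|e'-e\|<1,\qquad\|e'\|\le1 .$$

Put $X'=e'X$. Then
$$X'\in X+\mathfrak g^*_{(-r)+},\qquad \eta X'=X',\qquad uX'-X'=e'(T'-T)X\in\mathfrak g^*_0 .$$
By Lemma 2(b), after conjugating $\eta$, $u$ and $X'$ by an element of $P$, we may assume $X'\in X+\mathfrak s^*_{(-r)+}$.

Now $\eta\underline\eta^{-1}$ carries $\underline\eta X'$ to $X'$, so $\eta\in\tilde S$ by (G2). Hence $u=\eta^{-1}\delta\in PS$. Since $uX'\equiv X'$ modulo $\mathfrak g_0^*$, Lemma 2(a) for $X'$ gives $u\in SG_r$. Lemma 1 gives $u\in G_r$. This last condition is unaffected by $P$-conjugation. ∎

## 8. Proof of the theorem

The set $\{g:{}^g\delta\in\tilde SP\}$ is compact modulo $Z_G$. Indeed, in the adjoint twisted space, $\tilde SP$ has compact image and the orbit of the semisimple element $\delta$ is closed. Its stabilizer is compact by ellipticity. We may therefore exchange the sum and integral in (D), and obtain the finite sum
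$$\Theta_{\tilde\pi}(\delta)=\sum_{g\in SP\backslash G}\chi({}^g\delta).$$

Let $\mathcal G=\{g\in G:{}^g\eta\in\tilde S\}$. Let $f$ be $\hat\vartheta|_{G_r}$, extended by zero to $G$. By Proposition 6, only cosets meeting $\mathcal G$ contribute, and
$$\chi({}^g\delta)=\chi({}^g\eta)\,f({}^gu)\qquad(g\in\mathcal G).$$

Fix $g\in\mathcal G$, and put $t={}^g\eta$ and $H=G_t$. If $k\in P$ and $kg\in\mathcal G$, then $t$ fixes $k^{-1}X$, hence also $\kappa(k^{-1})$. Lemma 2(a) with $a=\infty$, applied to $\mathbf G$ and $\mathbf L^\infty$, gives $k\in S_{0+}H_{0+}$. So $\mathcal G\cap SPg=SH_{0+}g$. Since $S\cap H=S^\natural$, we obtain
$$\Theta_{\tilde\pi}(\delta)=\sum_{g\in S\backslash\mathcal G/G_\eta}\chi({}^g\eta)\sum_{h\in S^\natural H_{0+}\backslash H}f({}^{hg}u),\qquad H=G_{{}^g\eta}.\tag{11}$$

The inner sum is a Fourier transform of an orbital integral. This is essentially [AS09, Lemma B.4], and we include the proof.

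**Lemma 7.** *Let $g,t,H$ be as above, and put $v={}^gu$. Then*
$$\hat\iota^H_X(\log v)=|D_H(v)|^{1/2}\,(\#\mathfrak q^t_{0+:r})^{1/2}\sum_{h\in S^\natural H_{0+}\backslash H}f({}^hv).$$

*Proof.* Let $Y\in\mathfrak h$ be small, and consider the mean of $\psi\langle kX,Y\rangle$ over $k\in H_{0+}$. If $Y\in\mathfrak h_r$, the mean is $\psi\langle X,Y\rangle$.

Otherwise $Y$ has depth $a<r$ at $x$, and by Lemma 1 its leading term has a nonzero $\mathfrak q$-component. By (1) and (2), left translation by $H_{r-a}$ then multiplies the integrand by a nontrivial character. So the mean is 0.

In particular, for $Y={}^h\log v$ the mean is $f({}^hv)$. This is a compactly supported function of $h$ modulo $S^\natural$, by the first paragraph of this section. Split the outer integral in (D) into cosets of $H_{0+}S^\natural$. As before, the integral over $\mathcal K$ drops out, and
$$\hat\mu^H_X(\log v)=(\#\mathfrak q^t[0])^{-1/2}\sum_h f({}^hv).$$

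By (B) and (G1), $\langle X,d\beta^\vee(1)\rangle$ has valuation $-r$ for each root $\beta$ of $H$. Multiplying the root spaces by these scalars defines an $F$-linear map of determinant $D_H(X)$ that carries $\mathfrak q^t_r$ onto $\mathfrak q^t_0$. So $|D_H(X)|=\#\mathfrak q^t_{0:r}$, and the lemma follows. ∎

Oi works with a fixed mock logarithm, for which he quotes this identity from [AS09] and uses the equality of discriminants. No other step involves $\log$, so the theorem holds with his convention too.

By (H), the element $t={}^g\eta$ has $\mathfrak n^d=0$ for $r\le d<\infty$. By (1), $\#\mathfrak n^d_{r-d:r}=|\det(1-t\mid\mathfrak n^d)|^{-1}$. Propositions 3 and 4, with (10), therefore give
$$\chi(t)=C_{\underline\eta}(-1)^{\nu(t)}\,\tilde\epsilon_\Xi(z_g)\,\vartheta(z_g)\,\mathfrak G(t)\;|\det(1-t\mid\mathfrak g/\mathfrak h)|^{-1/2}\,(\#\mathfrak q^t_{0+:r})^{1/2}.$$
By (H) and the smallness of $v$,
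$$|\det(1-\delta\mid\mathfrak g/\mathfrak g^\delta)|=|\det(1-t\mid\mathfrak g/\mathfrak h)|\;|D_H(v)| .$$
Substituting these two identities and Lemma 7 into (11) proves the theorem. ∎

## 9. The sign must stay inside the sum

This section is not needed for the proof. It shows that $(-1)^{\nu({}^g\eta)}$ can depend on $g$, even when $\theta=1$. In that case both of Oi's hypotheses on restricted roots hold trivially.

Take $F=\mathbb Q_p$ with $p$ large, and put $E_0=F(\sqrt p)$. For $j=1,2$, let $u_j$ be a nonsquare unit in the unramified extension of degree $j$. Obtain $F_j$ by adjoining $\varpi_j=(u_jp)^{1/4}$ to that extension. Then $E_j=E_0F_j=F_j(\sqrt{u_j})$ is unramified over $F_j$.

Let $\mathbf G$ be the unitary group of the 17-dimensional hermitian $E_0$-space
$$E_0\oplus E_1\oplus E_1\oplus E_2 .$$
The forms on the summands are $\operatorname{tr}_{E_j/E_0}(c\,v\bar w)$, with $c=1,1,1,\varpi_2$ respectively. Let $\mathbf S$ be the product of the four norm-one tori.

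Put $\lambda_j=\sqrt{u_j}/\varpi_j$ and $X=(0,\lambda_1,2\lambda_1,\lambda_2)$. All differences of eigenvalues of $X$ have valuation $-1/4$. So $X$ is generic, with $r=1/4$ and $s=1/8$.

The point $x$ is the additive norm $\operatorname{val}(v)+\frac12\operatorname{val}(c)$. Its values lie in $\frac14\mathbb Z$ on the first three summands and fill $\frac18+\frac14\mathbb Z$ on $E_2$. Hence $\Xi$ consists of the roots joining $E_2$ to another summand.

The space $E_1\oplus E_1$ has square determinant. So does $E_2$, which is hyperbolic of dimension 8. These two spaces are therefore isometric. By Witt's theorem, the elements
$$t=(1,-1,-1,1),\qquad t'=(1,1,1,-1)$$
of $S$ are conjugate in $G$.

No root in $\Xi$ is trivial on $t'$. The roots in $\Xi$ trivial on $t$ are those joining $E_0$ and $E_2$. They form one Galois orbit, with $F_\alpha/F_{\pm\alpha}=E_2/F_2$. Thus
$$\nu(t)=1,\qquad\nu(t')=0 .$$

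The formula with $(-1)^{\nu(\eta)}$ outside the sum therefore assigns opposite values to $tu$ and to its conjugate with head $t'$. It would force $\Theta_\pi(t\exp Y)=0$ for all elliptic regular $Y\in\mathfrak h_r$, where $H=G_t$.

This vanishing is impossible. By the theorem, $\Theta_\pi(t\exp Y)=\sum_g a_g\,\hat\mu^H_{g^{-1}X}(Y)$ for such $Y$, with every $a_g\neq0$. Integrate the right side against $\varphi=1_{\mathfrak h_r}\,\overline{\psi\langle X,\cdot\rangle}$.

The Fourier transform of $\varphi$ is a positive multiple of the indicator function of $X+\mathfrak h^*_{(-r)+}$. By Lemma 2(b), this coset consists of elliptic regular elements. So $\varphi$ is a cusp form, and its non-elliptic regular orbital integrals vanish [HC99]. The supposed vanishing would make the integral zero.

On the other hand, if the $H$-orbit of $g^{-1}X$ meets that coset, then Lemma 2(b) and (G2) give $g\in SPH$. Then §8 gives $g\in SH$. So exactly one term contributes, and the integral is nonzero.
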